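# Sphere theorems with scalar curvature pinching of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau asked for a sphere theorem in which the minimal sectional curvature is pinched against the normalized scalar curvature $R_0$. The conjectured condition is $K_{\min}>(1-\frac{3}{n+2})R_0$, but the known sphere theorems allow only a gap of order $n^{-2}$. We prove a differentiable sphere theorem with gap $(2-\sqrt2)/n$, which is the conjectured order. It follows from a new convergence theorem for the Ricci flow, under the condition $|W|+|\mathring{\mathrm{Ric}}|<\mathrm{scal}/n$. For global pinching we prove a topological sphere theorem with asymptotically two thirds of the conjectured gap, bounding only the average scalar curvature.

## 1. Introduction

Manifolds are closed and connected, of dimension $n$. At each point, $K_{\min}$ and $K_{\max}$ denote the extreme sectional curvatures, and $R_0=\mathrm{scal}/(n(n-1))$ is the mean sectional curvature.

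Problem 12 of Yau's list [Y] asks whether the quarter-pinched sphere theorem has an analogue with $K_{\max}$ replaced by $R_0$. Consider the pointwise condition
$$K_{\min}>(1-\varepsilon)R_0 ,$$
and call $\varepsilon$ the *gap*. The conjecture (see [GX, LMP]) is that a simply connected manifold satisfying this condition with $\varepsilon=3/(n+2)$ is a sphere. Complex projective space shows that no larger gap is possible in even dimensions.

### Previous results

- Gu and Xu [GX] proved a differentiable sphere theorem with gap $6/(n^2-n+6)$. They also treated the pinching of $K_{\max}$ against $R_0$, again with a gap of order $n^{-2}$.
- Costa and Ribeiro settled dimension four, and Xu and Gu settled the Einstein case (see [LMP]).
- X. Li obtained the gap $12/(n^2-n+12)$ with a homeomorphism conclusion (see [LMP]). Ge [G] upgraded the conclusion to diffeomorphism. This is the best gap I know of in the literature.
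- Under the conjectured gap, Li, Matinpour and Petersen [LMP] proved that the real cohomology vanishes in degrees $1,\dots,n-1$. See also Zhang [Z]. This leaves torsion open and so gives no sphere theorem.

The constant $12$ is a barrier for these sphere theorems, because any larger gap admits curvature tensors with negative isotropic curvature.

### New results

**Theorem 1.** *Let $n\ge5$. Suppose that at each point of $M$ at least one of the inequalities*
$$K_{\min}>\Big(1-\frac{2-\sqrt2}{n}\Big)R_0,\qquad K_{\max}<\Big(1+\frac{2-\sqrt2}{n}\Big)R_0$$
*holds. Then $M$ is diffeomorphic to a spherical space form.*

The first gap exceeds that of Li and Ge for all $n\ge21$, by a factor that grows linearly in $n$. Both gaps have the optimal order. The first cannot exceed $3/(n+2)$ for even $n$. The second cannot exceed $2/(n-2)$ for any $n$, because of $S^{n-1}\times S^1$.

Theorem 1 follows from the next result. Here $W$ is the Weyl tensor, $Z$ is the traceless Ricci tensor, and $|\cdot|$ is the full tensor norm.

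**Theorem 2.** *Let $n\ge5$ and suppose that, at every point,*
$$|W|+|Z|<\frac{\mathrm{scal}}{n}.$$
*Then the normalized Ricci flow converges to a metric of constant positive curvature.*

The coefficient of $|Z|$ is asymptotically sharp, since $S^{n-1}\times S^1$ has $W=0$ and $|Z|=\sqrt{n/(n-1)}\,\mathrm{scal}/n$. The coefficient of $|W|$ is asymptotically sharp up to a factor $\sqrt2$, since $S^{n/2}\times S^{n/2}$ has $Z=0$ and $|W|\sim\sqrt2\,\mathrm{scal}/n$.

The classical theorems of Huisken [Hu], Margerin [M] and Nishikawa [N] bound the single quantity $|W|^2+\frac4{n-2}|Z|^2$. Because of the cylinder, no such bound can exceed $4\,\mathrm{scal}^2/(n(n-1)(n-2))$, the optimal value announced by Margerin. Those theorems therefore require $|W|=O(n^{-3/2})\,\mathrm{scal}$. Theorem 2 gains a factor of order $\sqrt n$.

Under a global lower curvature bound we obtain a better constant.

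**Theorem 3.** *Let $n\ge3$, and let $M$ be simply connected with $\sec\ge1$. Put*
$$E=\frac1{\operatorname{vol}M}\int_M\mathrm{scal}\;-\;n(n-1).$$
*Then $\operatorname{vol}M\ge\big(1-\frac{E}{2(n-1)}\big)\operatorname{vol}S^n$. Moreover, if*
$$E\le\frac{2(n-1)}{1+\sqrt{\pi/(2n)}},$$
*then $\operatorname{diam}M>\pi/2$ and $M$ is homeomorphic to $S^n$.*

When $\sec\ge1$, the conjecture allows $\mathrm{scal}-n(n-1)<3n$, and the theorems of Li and Ge allow $\mathrm{scal}-n(n-1)<12$. The bound in Theorem 3 is asymptotic to $2n$, exceeds $12$ for $n\ge10$, and is needed only on average.

These results settle the order of magnitude in Yau's problem. **They do not reach the conjectured constant $3$, which remains open.**

### Method

Our method resembles an idea of Colombo, Mariani and Rigoli [CMR], who build on Petersen and Wink [PW]. They split the Lichnerowicz term $\langle\Gamma T,T\rangle$ of a curvature tensor into a Weyl part and a Ricci part. They estimate the first through the action of $\mathfrak{so}(n)$, and the second in an eigenframe.

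The reaction term $Q$ of the Ricci flow is essentially the same object: $\Gamma R=\mathrm{Ric}\cdot R-4Q(R)$, where $\mathrm{Ric}$ acts on each of the four indices. We split $Q$ similarly. Near the round tensor, the normalized Weyl part decays $n-1$ times faster than the normalized Ricci part, so it may be much larger initially. The same two kinds of estimate then give a dimension-free bound for the cubic Weyl term.

Böhm and Wilking announced, in a 2007 Oberwolfach report, that a bound on $|W|/\mathrm{scal}$ of this order is preserved by the flow in large dimensions. Such a bound holds on the cylinder, so by itself it cannot give convergence.

The proof of Theorem 3 is independent of the Ricci flow.

## 2. Splitting Hamilton's equation

We work with algebraic curvature tensors on $\mathbb R^n$, with $R_{ijij}$ the sectional curvature. Put
$$\langle R,S\rangle=\tfrac14\sum R_{ijkl}S_{ijkl},\qquad \|R\|=\langle R,R\rangle^{1/2}=\tfrac12|R|.$$
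For a symmetric matrix $h$, let $(h\wedge h)_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$, and define $h\wedge k$ by polarization.

The self-adjoint map $h\mapsto\big(\sum_{p,q}R_{ipjq}h_{pq}\big)_{ij}$ preserves skew matrices and symmetric matrices. By the Bianchi identity, its restriction to skew matrices is the curvature operator $\mathcal A$. Let $\mathcal B=\mathcal B_R$ be its restriction to symmetric matrices. Then
$$\operatorname{tr}\mathcal A^2=\|R\|^2,\qquad \operatorname{tr}\mathcal B^2=3\|R\|^2. \tag{1}$$

Under the Ricci flow, $\partial_tR=\Delta R+2Q(R)$ in moving frames, where
$$Q(R)_{ijkl}=\sum_{p,q}\Big(\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\Big).$$
Contracting with $R$ gives
$$\langle Q(R),R\rangle=\operatorname{tr}\mathcal A^3+\tfrac12\big(\operatorname{tr}\mathcal A^3+\operatorname{tr}\mathcal B^3\big). \tag{2}$$

We use three standard facts [BW]. Here $Q(R,S)$ is the polarization of $Q$, and the $e_i\wedge e_j$ with $i<j$ are orthonormal in $\Lambda^2=\mathfrak{so}(n)$.

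- (a) $\mathrm{Ric}(Q(R))=\mathcal B_R(\mathrm{Ric})$. In particular, $Q$ maps Weyl tensors to Weyl tensors.
- (b) $\langle Q(R,S),T\rangle$ is symmetric in $R,S,T$.
- (c) $\langle Q(R)\omega,\omega\rangle=|\mathcal A\omega|^2-\frac12\operatorname{tr}(\mathrm{ad}_\omega\,\mathcal A\,\mathrm{ad}_\omega\,\mathcal A)$ for $\omega\in\Lambda^2$.

Write
$$\lambda=\frac{\mathrm{scal}}n,\qquad c=\frac2{n-2},\qquad R=\frac{\lambda}{n-1}\,g\wedge g+c\,Z\wedge g+W.$$

**Lemma 4.** *The equation $\dot R=Q(R)$ is equivalent to*
$$\dot\lambda=\lambda^2+\frac{|Z|^2}{n},\qquad \dot Z=\frac{n-2}{n-1}\lambda Z-c\,(Z^2)_0+\mathcal B_WZ,\qquad \dot W=Q(W)+\frac c2\,(Z\wedge Z)_W .$$
*The subscripts $0$ and $W$ denote the traceless part and the Weyl part.*

*Proof.* By (a),
$$\mathrm{Ric}(Q(R))=\lambda\,\mathrm{Ric}+\mathcal B_RZ=\lambda^2g+\lambda Z-\frac{\lambda Z}{n-1}+\frac{|Z|^2g-2Z^2}{n-2}+\mathcal B_WZ.$$
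This gives the first two equations.

For the third, write $R=2B\wedge g+W$, where $B$ has traceless part $Z/(n-2)$. By (a) and (b), $Q(B\wedge g,W)$ is orthogonal to all Weyl tensors. If $B$ has eigenvalues $b_i$, then $Q(2B\wedge g)$ is diagonal on $\Lambda^2$, with eigenvalues
$$(b_i+b_j)^2+\sum_{k\ne i,j}(b_i+b_k)(b_j+b_k)=(n-2)b_ib_j+\beta_i+\beta_j,$$
where $\beta_i=b_i\operatorname{tr}B-b_i^2+\frac12|B|^2$. Its Weyl part is therefore $(n-2)(B\wedge B)_W=\frac c2(Z\wedge Z)_W$. ∎

## 3. A dimension-free cubic inequality

**Lemma 5.** *Let $R$ be an algebraic curvature tensor, $\omega$ a unit two-form and $h$ a unit symmetric matrix. Then*

1. $\langle Q(R)\omega,\omega\rangle\le\|R\|^2$;
2. $\sum Q(R)_{ijkl}h_{ik}h_{jl}\le\|R\|^2+\frac12|\mathcal Bh|^2$;
3. $\langle\mathcal Bh,h\rangle\le\sqrt2\,\|R\|$.

*Proof.* For the first inequality, write $\omega=\sum c_j\,e_{2j-1}\wedge e_{2j}$ with $\sum c_j^2=1$. The nonzero eigenvalues of the skew operator $\mathrm{ad}_\omega$ have modulus $|c_j\pm c_k|$ with $j\ne k$, or $|c_j|$. Its operator norm is thus at most $\sqrt2$.

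Let $\Pi$ be the projection onto $\omega^\perp$. Since $\mathrm{ad}_\omega=\Pi\,\mathrm{ad}_\omega\Pi$, fact (c) gives
$$\langle Q(R)\omega,\omega\rangle\le|\mathcal A\omega|^2+\operatorname{tr}\big((\Pi\mathcal A\Pi)^2\big)\le\operatorname{tr}\mathcal A^2=\|R\|^2 .$$

For the other two, diagonalize $h$, with eigenvalues $h_i$. Let $K$ be the matrix $K_{ij}=R_{ijij}$. Then
$$\langle\mathcal Bh,h\rangle=\sum K_{ij}h_ih_j\le|K|\le\sqrt2\,\|R\|,$$
which is the third inequality.

Put $\mathcal B_{ij,pq}=\frac12(R_{ipjq}+R_{iqjp})$. The Bianchi identity gives $R_{ipjq}=\mathcal B_{ij,pq}+\frac12R_{ijpq}$. Hence, for all $i,j$,
$$Q(R)_{ijij}=\sum_{p,q}\Big(\mathcal B_{ii,pq}\mathcal B_{jj,pq}+\tfrac34R_{ijpq}^2-\mathcal B_{ij,pq}^2\Big).$$
The left side of the second inequality is therefore $|\mathcal Bh|^2+\mathcal E$, where
$$\mathcal E=\sum_{i,j,p,q}h_ih_j\Big(\tfrac34R_{ijpq}^2-\mathcal B_{ij,pq}^2\Big).$$
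We must show that $\mathcal F:=\frac12|\mathcal Bh|^2+\mathcal E\le\|R\|^2$. Both sides split as sums over the following groups of components of $R$.

*Two distinct indices.* The components $K_{ij}$ contribute $\frac12|K|^2$ to $\|R\|^2$. Their contribution to $\mathcal F$ is
$$\frac12\sum_i\Big(\sum_jK_{ij}h_j\Big)^2-\sum_{i<j}K_{ij}^2(h_i-h_j)^2\le\frac12|K|^2 .$$

*Three distinct indices.* Fix $j<k$ and put $x_i=R_{ijik}$. These components contribute $2\sum x_i^2$ to $\|R\|^2$. Their contribution to $\mathcal F$ is
$$\Big(\sum_ih_ix_i\Big)^2-2\sum_ix_i^2(h_i-h_j)(h_i-h_k)\le2\sum_ix_i^2,$$
because $-2(h_i-h_j)(h_i-h_k)\le\frac12(h_j-h_k)^2\le1$.

*Four distinct indices.* Fix $i<j<k<l$ and put $x_1=R_{ijkl}$, $x_2=R_{iklj}$, $x_3=R_{iljk}$, so that $x_1+x_2+x_3=0$. These components contribute $2\rho$ to $\|R\|^2$, where
$$\rho=x_1^2+x_2^2+x_3^2=\tfrac32x_1^2+\tfrac12(x_2-x_3)^2 .$$
Put $d_1=\frac32x_1^2-\frac12(x_2-x_3)^2=3x_1^2-\rho$, and define $d_2,d_3$ cyclically. Then $|d_\alpha|\le\rho$ and $d_1+d_2+d_3=0$. The contribution to $\mathcal F$ is
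$$2d_1(h_ih_j+h_kh_l)+2d_2(h_ih_k+h_jh_l)+2d_3(h_ih_l+h_jh_k).$$
As a quadratic form in $(h_i,h_j,h_k,h_l)$, this has eigenvalues $0,2d_1,2d_2,2d_3$. It is therefore at most $2\rho$. ∎

**Proposition 6.** *In every dimension, each Weyl tensor satisfies $\langle Q(W),W\rangle\le\frac{11}6\|W\|^3$.*

*Proof.* Let $W$ maximize $\langle Q(W),W\rangle$ among Weyl tensors with $\|W\|=1$, and let $\theta$ be the maximum. By (a), (b) and the Lagrange condition, $Q(W)=\theta W$.

Let $\alpha$ and $\beta$ be the largest eigenvalues of $\mathcal A$ and $\mathcal B$. Equations (1) and (2) give
$$\theta\le\tfrac32(\alpha+\beta).$$
Lemma 5, applied to the corresponding eigenvectors, gives
$$\theta\alpha\le1,\qquad \theta\beta\le1+\tfrac12\beta^2,\qquad \beta\le\sqrt2 .$$

Suppose that $\theta\ge\frac{11}6$. Then $\alpha\le\frac6{11}$, so $\beta\ge\frac{11}9-\frac6{11}>\frac23$. The function $1/\beta+\beta/2$ decreases on $(0,\sqrt2]$. Hence $\theta<\frac32+\frac13=\frac{11}6$, a contradiction. ∎

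The sharp constant is the subject of a conjecture of Böhm and Wilking (see [P]). Products of two spheres show that no dimension-free constant is smaller than $\sqrt2$.

## 4. Proof of Theorem 2

Let $n\ge5$, so that $c\le\frac23$. Consider a solution of $\dot R=Q(R)$ with $\lambda>0$, and put
$$z=|Z|/\lambda,\qquad w=|W|/\lambda.$$
A prime denotes $\lambda^{-1}$ times the right derivative in time.

### Step 1. Differential inequalities

If $Z\neq0$, put
$$h=Z/|Z|,\qquad \sigma=\operatorname{tr}h^3,\qquad \mu=\|(h\wedge h)_W\|.$$
If $Z=0$, put $\sigma=\mu=0$.

We have $\|h\wedge h\|^2=\frac12(1-\operatorname{tr}h^4)$ and $\mathrm{Ric}(h\wedge h)=-h^2$. The orthogonal decomposition of curvature tensors gives
$$\mu^2=\frac{1-\operatorname{tr}h^4}2-\frac{\operatorname{tr}h^4}{n-2}+\frac1{2(n-1)(n-2)}.$$
Bessel's inequality for $h^2$, with respect to the orthonormal pair $g/\sqrt n$ and $h$, gives $\operatorname{tr}h^4\ge\frac1n+\sigma^2$. Therefore
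$$c\mu^2+\frac{nc^2\sigma^2}4\le\frac1{n-1}. \tag{3}$$
In particular $\mu\le1$.

Define $D=\frac1{n-1}+c\sigma z+\frac{z^2}n$. Completing the square and using (3), we get
$$D\ge c\mu^2,\qquad D\ge\Big(\frac1{\sqrt{n-1}}-\frac z{\sqrt n}\Big)^2. \tag{4}$$

We also have $\langle\mathcal B_Wh,h\rangle=2\langle W,h\wedge h\rangle\le\mu|W|$. Lemma 4 and Proposition 6 now give
$$z'\le z(\mu w-D),\qquad w'\le c\mu z^2-w\Big(1-\frac{11}{12}w+\frac{z^2}n\Big). \tag{5}$$
These inequalities remain valid when $Z=0$ or $W=0$.

### Step 2. A convex Lyapunov function

For $z,w\ge0$ define
$$f(z,w)=\max_{0\le b\le1}\Big(\sqrt{1-cb^2}\,z+bw\Big)=\begin{cases}\sqrt{z^2+w^2/c}&\text{if }\sqrt{1-c}\,w\le cz,\\[2pt] \sqrt{1-c}\,z+w&\text{if }\sqrt{1-c}\,w\ge cz.\end{cases}$$
Then $\max(z,w)\le f\le z+w$. Away from the origin, $f$ is $C^1$. Its gradient $(a,b)$ has nonnegative entries and satisfies $az+bw=f$. By (5),
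$$f'\le\Phi:=az(\mu w-D)+bc\mu z^2-bw\Big(1-\frac{11}{12}w+\frac{z^2}n\Big).$$

**Claim.** *If $0<f<1$ and (3) holds, then $\Phi<0$.*

*Case 1: $\sqrt{1-c}\,w\le cz$.* Here $a=z/f$ and $b=w/(cf)$. If $w=0$, then $\Phi=-zD$, which is negative by (4).

If $w>0$, we use $D\ge c\mu^2$ and then $z^2<1-w^2/c$:
$$\begin{aligned}cf\,\Phi&\le z^2\big(2c\mu w-c^2\mu^2\big)-w^2\Big(1-\frac{11}{12}w+\frac{z^2}n\Big)\\ &\le w^2\Big(\frac{n-1}nz^2-1+\frac{11}{12}w\Big)\\ &\le w^2\Big(-\frac1n+\frac{11}{12}w-\frac{(n-1)(n-2)}{2n}w^2\Big).\end{aligned}$$
The last quadratic is negative, because for $n\ge5$
$$\Big(\frac{11}{12}\Big)^2<\frac{24}{25}\le\frac{2(n-1)(n-2)}{n^2}.$$

*Case 2: $\sqrt{1-c}\,w\ge cz$.* Here $a=\sqrt{1-c}$, $b=1$, $w>0$ and $cz\le aw$. From $1>f\ge az+cz/a=z/a$ we get $z<a$. Put $y=a\mu$. By (4),
$$\Phi\le cz\mu(z-y)+yzw-w(1-w).$$
If $y\le z$, the first two terms sum to at most $w(2yz-y^2)\le wz^2\le waz$. If $y>z$, they sum to at most $yzw\le waz$, because $\mu\le1$. In both cases
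$$\Phi\le w(az+w-1)=w(f-1)<0.$$
This proves the claim.

Now fix $f_0<1$. The pairs $(\sigma,\mu)$ allowed by (3) form a compact set. Uniformly on this set, as $f\to0$,
$$\Phi=-\frac{az}{n-1}-bw+O(f^2)\le-\frac f{n-1}+O(f^2).$$
The claim and compactness therefore give $\delta\in(0,1)$ with $f'\le-\delta f$ whenever $f\le f_0$. In that range $(\log\lambda)'=1+z^2/n\le2$. Consequently, once $f\le f_0$, both $f$ and $f\lambda^{\delta/2}$ are nonincreasing.

### Step 3. Convergence

We use Hamilton's criterion ([Ha]; [B, Chapter 5]).

> Let $F$ be a closed, convex, $O(n)$-invariant set of curvature tensors that is preserved by $\dot R=Q(R)$. Suppose that, for each $\eta\in(0,1)$, the elements of $F$ that fail to satisfy $0\le\eta K_{\max}\le K_{\min}$ form a bounded set. If a closed manifold has positive scalar curvature and its curvature tensor lies in $F$ everywhere, then the normalized Ricci flow converges to a metric of constant positive curvature.

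The function $N(R)=f(|Z|,|W|)$ is a maximum of seminorms, so it is convex. By hypothesis, $N(R)\le|Z|+|W|<\lambda$ on $M$. Choose $f_0<1$ with $N(R)\le f_0\lambda$ on $M$, and take $\delta$ from Step 2. For large $C$, the curvature of $M$ lies in
$$F=\big\{R:\ \lambda\ge0,\quad N(R)\le f_0\lambda,\quad N(R)\le C\lambda^{1-\delta/2}\big\}.$$

This set is closed, convex and $O(n)$-invariant. It is preserved by Step 2, since its only element with $\lambda=0$ is $R=0$. On $F$, both $z$ and $w$ tend to $0$ uniformly as $\lambda\to\infty$. Hamilton's criterion applies. ∎

## 5. Proof of Theorem 1

The next lemma is a curvature analogue of the Gurvits–Barnum inequality for block-positive matrices.

**Lemma 7.** *Let $P$ be an algebraic curvature tensor with $\sec\ge0$ and scalar curvature $S$. Then $|\mathrm{Ric}_P|\le S/\sqrt2$ and $|P|\le S$.*

*Proof.* The eigenvalues of $\mathrm{Ric}_P$ lie in $[0,S/2]$ and sum to $S$. This gives the first bound.

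For each $x\in\mathbb R^n$, the Jacobi operator $J_x=\mathcal B_P(x\otimes x)$ is positive semidefinite. Hence $|J_x|^2\le(\operatorname{tr}J_x)^2$. Average this over a standard Gaussian vector $x$. For symmetric $h$ we have $\mathbb E\,\langle hx,x\rangle^2=(\operatorname{tr}h)^2+2|h|^2$, so
$$|\mathrm{Ric}_P|^2+2\operatorname{tr}\mathcal B_P^2\le S^2+2|\mathrm{Ric}_P|^2 .$$
By (1), this gives $\frac32|P|^2\le S^2+|\mathrm{Ric}_P|^2\le\frac32S^2$. ∎

At a point of $M$, put $P=R-K_{\min}\,g\wedge g$ or $P=K_{\max}\,g\wedge g-R$, according to which hypothesis holds. Then $P$ has $\sec\ge0$, and its scalar curvature satisfies
$$S<(2-\sqrt2)(n-1)R_0=(2-\sqrt2)\,\frac{\mathrm{scal}}n .$$
Up to sign, $P$ and $R$ have the same Weyl tensor and the same traceless Ricci tensor. Lemma 7 gives
$$|W|+|Z|\le\Big(1+\frac1{\sqrt2}\Big)S<\frac{\mathrm{scal}}n .$$
Theorem 2 completes the proof. ∎

## 6. Proof of Theorem 3

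We count geodesics by integrating Jacobians, as Berger and Bott did, and average over the geodesic flow, as in the Berger–Green theorem. The elementary inequality (7) below is borrowed from the algebraic form of the holomorphic Morse inequalities of Demailly, Siu and Trapani.

For a unit vector $v$, write the Jacobi operator along $\gamma_v$ in a parallel normal frame as $1+P(s)$. Then $P(s)\ge0$ and $\operatorname{tr}P=\mathrm{Ric}(\dot\gamma_v,\dot\gamma_v)-(n-1)$. Let $J$ solve
$$J''+(1+P)J=0,\qquad J(0)=0,\qquad J'(0)=1.$$
Put $j(v,r)=\det J(r)$. Let $\chi(v,r)=1$ if $\gamma_v|_{[0,r]}$ has Morse index at most one, and let $\chi(v,r)=0$ otherwise.

**Lemma 8.** *For $0<r<\pi$,*
$$\chi(v,r)\,j(v,r)\ge\sin^{n-1}r\,\Big(1-\int_0^r\frac{\sin s\,\sin(r-s)}{\sin r}\operatorname{tr}P(s)\,ds\Big).$$

*Proof.* The Dirichlet operator $L=-d^2/ds^2-1$ on $[0,r]$ is positive. On the diagonal, its Green function equals $\sin s\,\sin(r-s)/\sin r$.

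Let $k_1\ge k_2\ge\dots\ge0$ be the eigenvalues of the trace-class operator $L^{-1/2}PL^{-1/2}$. By Mercer's theorem, $\sum k_i$ is the integral in the statement. The index form is the quadratic form of $L-P$, so the index is the number of $k_i>1$.

The Gelfand–Yaglom formula states that
$$j(v,r)=\sin^{n-1}r\,\prod_i(1-k_i). \tag{6}$$
We recall its proof. Replace $P$ by $\zeta P$, with $\zeta$ small and real. Let $H$ solve the same equation as $J$, with $H(r)=0$ and $H'(r)=-1$. Wronskian identities show that $\partial_\zeta J(r)=-\int_0^rH^TPJ\,ds$, and that the Green function of $L-\zeta P$ equals $J(s)J(r)^{-1}H(s)^T$ on the diagonal. Hence
$$\partial_\zeta\log\det J(r)=-\operatorname{tr}\big((L-\zeta P)^{-1}P\big)=\partial_\zeta\log\prod_i(1-\zeta k_i).$$
Thus $\det J(r)=\sin^{n-1}r\prod(1-\zeta k_i)$ for small $\zeta$. Both sides are entire in $\zeta$, so (6) follows.

It remains to check that
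$$\chi\prod_i(1-k_i)\ge1-\sum_ik_i. \tag{7}$$
If $k_1\le1$, this is the Weierstrass product inequality. If $k_1>1\ge k_2$, the product is at least $1-k_1$. If $k_2>1$, the left side is zero and the right side is negative. ∎

**Lemma 9.** *Let $q$ be a regular value of $\exp_p$ and let $t\ge0$. Let $N_i$ be the number of geodesics from $p$ to $q$ with index $i$ and length greater than $t$. Then $N_0-N_1\le1$. If $d(p,q)\le t$, then $N_0-N_1\le0$.*

*Proof.* Only finitely many geodesics from $p$ to $q$ have length below a given bound. Those longer than $\pi$ have index at least $n-1\ge2$. So $N_0$ and $N_1$ are finite. After increasing $t$ slightly, we may assume that no geodesic from $p$ to $q$ has length $t$.

Let $\Omega$ be the space of paths from $p$ to $q$ parametrized on $[0,1]$. Let $\Omega^t$ be the subset where $\int|\dot\gamma|^2\le t^2$. By Morse theory [Mi, §§16–17], $\Omega$ is obtained from $\Omega^t$, up to homotopy, by attaching one $i$-cell for each geodesic of index $i$ and length greater than $t$. Therefore
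$$N_0-N_1\le\dim H_0(\Omega,\Omega^t;\mathbb Q).$$
Since $M$ is simply connected, $\Omega$ is connected. The right side is thus $1$ if $\Omega^t$ is empty, and $0$ otherwise. ∎

*Proof of Theorem 3.* Let $0\le t<\pi$. By (6), wherever $j\ne0$ its sign is $(-1)^{\text{index}}$. Lemma 9, Sard's theorem and the area formula for $\exp_p$ give
$$\operatorname{vol}\{q:d(p,q)>t\}\ge\int_M(N_0-N_1)\,dq=\int_{S_pM}\int_t^\pi\chi(v,r)\,j(v,r)\,dr\,dv .$$

Apply Lemma 8 and average over $p$. The geodesic flow preserves the Liouville measure, so for each $s$ the mean of $\operatorname{tr}P(s)$ over the unit tangent bundle is $E/n$. Also,
$$\int_0^r\frac{\sin s\,\sin(r-s)}{\sin r}\,ds=\frac{1-r\cot r}2.$$
Put $I(t)=\int_t^\pi\sin^{n-1}r\,dr$. Integration by parts gives
$$\int_t^\pi(1-r\cot r)\sin^{n-1}r\,dr=\frac{nI(t)+t\sin^{n-1}t}{n-1}.$$
Hence
$$\frac1{\operatorname{vol}M}\int_M\operatorname{vol}\{q:d(p,q)>t\}\,dp\ \ge\ \operatorname{vol}(S^{n-1})\Big(I(t)-E\,\frac{nI(t)+t\sin^{n-1}t}{2n(n-1)}\Big). \tag{8}$$

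Taking $t=0$ gives the volume bound.

For $t=\pi/2$, the right side of (8) is positive exactly when
$$E<\frac{2(n-1)}{1+\pi/\big(2nI(\pi/2)\big)}.$$
The Wallis identity $\int_0^{\pi/2}\sin^{n-1}\cdot\int_0^{\pi/2}\sin^n=\frac\pi{2n}$ gives $I(\pi/2)>\sqrt{\pi/(2n)}$. So the hypothesis on $E$ implies this strict inequality.

Some pair of points is therefore at distance greater than $\pi/2$. By the Grove–Shiohama theorem [GS], a closed manifold with $\sec\ge1$ and diameter greater than $\pi/2$ is homeomorphic to a sphere. ∎
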